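# Exact mass inequalities for nonstrange singly charmed baryons in the constituent quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive inequalities among the radial and orbital excitations of nonstrange singly charmed baryons from the full three-quark problem, with no hypercentral approximation and no fitted parameter. They hold for any quark masses, for non-relativistic or relativistic kinetic energy, and for a class of potentials containing the Coulomb, linear and screened forms. For spin-averaged masses we prove
$$M(2S)\le M(1D)\le 2M(1P)-M(1S),$$
and we show that the even-$L$ levels of the leading Regge trajectory are concave in $L$. For a static heavy quark, concavity holds at every $L$, and the lowest level of each $L$ is symmetric in the light quarks. With measured masses as input, every model in the class requires an excited $\Lambda_c^+$ with $J^P=\frac12^+$ at or below 2871 MeV, and $\Lambda_c(2765)^+$ is the only known candidate. Static, hypercentral and quark-diquark models also require $M(1F)\le 3127$ MeV.

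## 1 Introduction

The $\Lambda_c^+$ family has an established ground state and complete $1P$ and $1D$ doublets [1], listed in Table 1. Between the doublets lies $\Lambda_c(2765)^+$, an isoscalar [2] whose spin-parity is not established. LHCb has recently added $\Sigma_c(2900)^0$ and $\Sigma_c(3200)^0$ [3], and two states provisionally named $\Lambda_c(2980)^+$ and $\Lambda_c(3260)^+$ [4].

**Table 1.** Input masses and $(2J+1)$-weighted centroids in MeV [1]. The $\Lambda_b^0$ values serve as a check.

| Level | $\Lambda_c^+$ masses | $\Lambda_c^+$ centroid | $\Lambda_b^0$ centroid |
|---|---|---|---|
| $1S$ | 2286.46 | 2286.5 | 5619.6 |
| $1P$ | 2592.25, 2628.11 | 2616.2 | 5917.5 |
| $1D$ | 2856.1, 2881.62 | 2871.4 | 6150.0 |

Gandhi, Shah and Rai [5] computed the spectra in the hypercentral constituent quark model with a Coulomb plus screened potential, and assigned $\Lambda_c(2765)^+$ to the $2S$ level. Other calculations use the quark-diquark picture [6] or solve the three-body problem numerically [7,8]. Each describes one Hamiltonian with one parameter set, so it cannot show which features of the spectrum are forced by the quark model.

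For the two-body Schrödinger equation this question has exact answers. If the potential is concave in $r^2$, then $2S$ lies below $1D$ and the orbital energies are concave in $L$ [9]. For three bodies, such orderings were obtained to first order in the anharmonicity [10], and in or near the hypercentral approximation [11,12]. A review of December 2026 still describes rigorous three-body results as scarce [13]. For relativistic kinetic energy there are bounds on individual levels [14], but we know of no corresponding ordering theorem.

In this paper we prove these orderings for the exact three-body problem, including relativistic kinetic energy. The price is a stronger hypothesis than in [9], since all derivatives with respect to $r^2$ must alternate in sign. The usual central potentials satisfy it.

The method borrows from several sources. Mass inequalities are extracted from Euclidean correlators as in Weingarten's work [15]. Gaussian mixtures of path measures are used for the polaron, where they give concavity in the squared momentum [16]. The FKG inequality has been applied to Gaussian mixtures in [17]. What is new here is their use for angular momentum and level ordering, with kinetic and potential terms treated together.

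Section 2 defines the models and develops the method. Section 3 proves the inequalities and applies them to $\Lambda_c^+$ and $\Sigma_c$. Section 4 examines their sharpness and range of validity, and Section 5 is a summary.

## 2 Methodology

In its rest frame the baryon is described by $n$ relative vectors $x=(\vec x_1,\dots,\vec x_n)$ with conjugate momenta $p$. Three quarks have $n=2$, and the quark-diquark picture has $n=1$. For a real symmetric $n\times n$ matrix $q$ we write
$$q[x]=\sum_{a,b}q_{ab}\,\vec x_a\cdot\vec x_b .$$
Every squared interquark distance has this form with $q\ge0$, and so has the squared hyperradius. The same is true of every squared quark momentum as a function of $p$.

### 2.1 The Potential Model

Let $\mathcal B$ be the set of smooth functions on $(0,\infty)$ with $(-1)^{k-1}f^{(k)}\ge0$ for all $k\ge1$. It is closed under sums, positive multiples and addition of constants. As functions of $u=r^2$, it contains
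$$r^2,\quad r,\quad \ln r,\quad \frac{1-e^{-\mu r}}{\mu},\quad -\frac1r,\quad -\frac1{r^2},\quad -\frac{e^{-\mu r}}{r},\quad -\frac{{\rm erf}(\sigma r)}{r},\quad -e^{-\sigma r^2}.$$
As functions of $u=p^2$, it contains $p^2/2m$ and $\sqrt{p^2+m^2}$ [18].

We consider
$$H=T+V,\qquad T=\sum_\alpha f_\alpha(\tau_\alpha[p]),\qquad V=\sum_\beta v_\beta(q_\beta[x]).\tag{1}$$
The sums are finite, $f_\alpha,v_\beta\in\mathcal B$, and the matrices $\tau_\alpha,q_\beta$ are nonzero and positive semidefinite. Each $f_\alpha$ is finite at zero and unbounded, and $\sum_\alpha\tau_\alpha>0$. Rest masses are included in $T$.

The class contains the spin-independent Hamiltonian of [5]. It also contains
$$H=\sum_{i=1}^3\sqrt{p_i^2+m_i^2}+\sum_{i<j}\left(-\frac{\kappa_{ij}}{r_{ij}}+a_{ij}\frac{1-e^{-\mu r_{ij}}}{\mu}\right)+{\rm const},\qquad \kappa_{ij},a_{ij}\ge0,$$
together with its linear limit $\mu\to0$ and its non-relativistic version.

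Let $V^{(\delta)}$ be obtained by replacing each $v_\beta(u)$ with $v_\beta(u+\delta)$. We assume that the singular part $V^{(1)}-V$ is form bounded by $T$ with relative bound below one. This is the usual condition against collapse. It is automatic for non-relativistic Coulomb forces.

**Levels.** Let $\mathcal H_L$ be the space of states with orbital angular momentum $L$, $L_z=L$ and parity $(-1)^L$. Let $\Gamma$ be a finite group of orthogonal matrices, acting on the index $a$, that permutes the terms of $T$ and of $V$. In the application it exchanges the two light quarks. Let $\mathcal H_L^{\rm sym}$ be the $\Gamma$-invariant part of $\mathcal H_L$. We define

- $E_L$, the bottom of the spectrum in $\mathcal H_L$;
- $E_L^{\rm sym}$, the bottom of the spectrum in $\mathcal H_L^{\rm sym}$;
- $E_L'$, the second min-max level in $\mathcal H_L^{\rm sym}$.

Any of these levels that lies below the essential spectrum is a bound state.

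**Spin.** The light pair has spin 0 in the $\Lambda_c^+$ states considered here and spin 1 in the $\Sigma_c$ states. In both cases the spatial wave function is symmetric. We treat the spin-orbit, tensor and heavy-light spin-spin forces to first order, as in [5]. They then cancel in the centroids, so
$$M(1S)=E_0^{\rm sym},\quad M(1P)=E_1^{\rm sym},\quad M(1D)=E_2^{\rm sym},\ \dots,\qquad M(2S)=E_0',\quad M(2P)=E_1'.$$
The spin-spin force within the light pair is attractive in $\Lambda_c^+$. With Gaussian or Yukawa smearing it belongs to $\mathcal B$, and can be included to all orders.

**Regularization.** The differences $V^{(\delta)}-V^{(1)}$ are bounded, so all the operators $T+V^{(\delta)}$ have the form domain of $H$. Their quadratic forms decrease to that of $H$ as $\delta\downarrow0$. Each min-max level is an infimum over finite-dimensional trial spaces, and therefore converges. It suffices to prove our non-strict inequalities for $\delta>0$, and we assume from now on that each $v_\beta$ is finite at zero.

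### 2.2 Correlated Gaussians

Write $x_{a+}=x_{a,1}+ix_{a,2}$. For $0\ne b\in\mathbb R^n$ and $A>0$, define
$$\phi_{L,b,A}(x)=\Big(\sum_a b_ax_{a+}\Big)^Le^{-A[x]/2}\in\mathcal H_L .$$
These are the global-vector Gaussians of [19]. For $\phi\neq0$ let
$$e(\phi)=-\lim_{t\to\infty}t^{-1}\ln\langle\phi,e^{-tH}\phi\rangle ,$$
which is the lowest point in the support of the spectral measure of $\phi$.

**Lemma 1.** *For every nonempty open set $\mathcal U$ of parameters $(b,A)$,*
$$E_L=\inf_{(b,A)\in\,\mathcal U}e(\phi_{L,b,A}).$$

*Proof.* It suffices to show that these functions span a dense subspace of $\mathcal H_L$. Fix $(b_0,A_0)\in\mathcal U$. Polynomials times $e^{-A_0[x]/2}$ are dense in $L^2$, and the projection on $\mathcal H_L$ preserves this form.

A polynomial $P$ with the quantum numbers of $\mathcal H_L$ can be contracted, together with its rotational partners, with the solid harmonics of an auxiliary vector $\vec w$. This gives an $O(3)$-invariant polynomial of degree $L$ in $\vec w$, which is a nonzero multiple of $P$ at $\vec w=(1,i,0)$.

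By the first fundamental theorem for $O(3)$ [20], an invariant polynomial is a polynomial in the scalar products of its vector arguments. At $\vec w=(1,i,0)$ we have $\vec w\cdot\vec w=0$ and $\vec x_a\cdot\vec w=x_{a+}$. Hence $P$ is homogeneous of degree $L$ in the $x_{a+}$, with coefficients polynomial in the $\vec x_a\cdot\vec x_b$.

All such functions $Pe^{-A_0[x]/2}$ are linear combinations of derivatives of $\phi_{L,b,A}$ in $b$ and $A$ at $(b_0,A_0)$. These derivatives lie in the closed span. ∎

### 2.3 The Mixture Representation

Fix $t>0$, and set $\epsilon=t/N$ and $U_N=(e^{-\epsilon T}e^{-\epsilon V})^N$. Since $T$ and $V$ are bounded below and have a dense common form domain, $U_N\to e^{-tH}$ strongly [21].

If $f\in\mathcal B$ is finite at zero, then $e^{-\epsilon f}$ is completely monotone. Bernstein's theorem [18] gives
$$e^{-\epsilon f(u)}=\int_{[0,\infty)}e^{-su/2}\,d\eta_f(s)$$
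with a finite positive measure $\eta_f$. If $f$ is unbounded, $\eta_f$ has no mass at zero.

Apply this to every term of $H$ at every time step $j=1,\dots,N$. Kinetic terms give variables $s_{j\alpha}>0$, and potential terms give variables $k_{j\beta}\ge0$. Let $\eta$ be the product of their measures, and put
$$S_j=\sum_\alpha s_{j\alpha}\tau_\alpha>0,\qquad B_j=\sum_\beta k_{j\beta}q_\beta\ge0 .$$
The operator $e^{-S_j[p]/2}$ has the kernel $(2\pi)^{-3n/2}(\det S_j)^{-3/2}e^{-S_j^{-1}[x-y]/2}$. For fixed $(s,k)$, the integral over the path $(x^{(0)},\dots,x^{(N)})$ is therefore Gaussian.

With boundary Gaussians $A$ and $A'$, define
$$\mathbf S={\rm diag}(S_1,\dots,S_N),\qquad \mathbf B={\rm diag}(A,B_1,\dots,B_{N-1},B_N+A'),$$
$$K=\mathbf B+D^T\mathbf S^{-1}D>0,\qquad X=K^{-1},$$
where $D$ forms the differences $x^{(j)}-x^{(j-1)}$. For polynomials $F$ and $F'$,
$$\big\langle Fe^{-A[x]/2},\,U_N\,F'e^{-A'[x]/2}\big\rangle=\int\mathbb E_X\Big[\overline{F(x^{(0)})}\,F'(x^{(N)})\Big]\,d\nu ,\tag{2}$$
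$$d\nu=w\,d\eta,\qquad w=(2\pi)^{3n/2}(\det\mathbf S\,\det K)^{-3/2}.$$
Here $\mathbb E_X$ is the centred Gaussian average with covariance $X$ in each of the three independent Cartesian components.

The positive measure $\nu$ is finite, as the case $F=F'=1$ shows. Since $K$ dominates each boundary term, the $n\times n$ end blocks of $X$ obey
$$X_{00}\le A^{-1},\qquad X_{NN}\le A'^{-1}.\tag{3}$$
All Gaussian moments in (2) are thus bounded uniformly in $(s,k)$, which justifies the order of integration.

Put $C=X_{0N}$. The contractions $\mathbb E_X[x_{a+}x_{b+}]$ vanish, while $\mathbb E_X[\overline{x^{(0)}_{a+}}\,x^{(N)}_{b+}]=2C_{ab}$. Wick's theorem gives
$$\langle\phi_{L,b,A},U_N\phi_{L,b',A'}\rangle=2^LL!\int(b^TCb')^L\,d\nu .\tag{4}$$
The measure $\nu$ does not depend on $L$. The correlators of the whole Regge trajectory are moments of a single random variable.

For radial excitations we use the FKG inequality [22] in the following form. Let $\eta$ be a product of finite measures on intervals. Let $w>0$ be smooth and integrable, with $\partial_i\partial_j\ln w\ge0$ for $i\ne j$. Then two bounded functions that decrease in every variable have nonnegative covariance under the normalized measure $w\,d\eta$.

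**Lemma 2.** *The measure $\nu$ satisfies*
$$\int d\nu\int{\rm tr}X_{00}\,{\rm tr}X_{NN}\,d\nu\ \ge\ \int{\rm tr}X_{00}\,d\nu\int{\rm tr}X_{NN}\,d\nu .$$
*The same holds if the exponent $3/2$ in $w$ is replaced by any larger number.*

*Proof.* Introduce
$$\mathcal M=\begin{pmatrix}\mathbf B&D^T\\-D&\mathbf S\end{pmatrix},\qquad \mathcal M^{-1}=\begin{pmatrix}X&-Y\\Y^T&W\end{pmatrix},$$
where $Y=XD^T\mathbf S^{-1}$ and $W=\mathbf S^{-1}-\mathbf S^{-1}DXD^T\mathbf S^{-1}$. Both $X$ and $W$ are symmetric, and $\det\mathcal M=\det\mathbf S\det K$.

The matrix $\mathcal M$ is affine in $(s,k)$. Its derivative in a variable $k$ is a positive semidefinite matrix $\hat q$ in the upper diagonal block. Its derivative in a variable $s$ is a positive semidefinite matrix $\hat\tau$ in the lower diagonal block. From
$$\partial_i\partial_j\ln w=\tfrac32\,{\rm tr}\big(\mathcal M^{-1}\partial_i\mathcal M\,\mathcal M^{-1}\partial_j\mathcal M\big)$$
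we find
$$\partial_k\partial_{k'}\ln w=\tfrac32\,{\rm tr}(X\hat qX\hat q')\ge0,\qquad \partial_s\partial_{s'}\ln w=\tfrac32\,{\rm tr}(W\hat\tau W\hat\tau')\ge0,$$
$$\partial_k\partial_s\ln w=-\tfrac32\,{\rm tr}(Y^T\hat qY\hat\tau)\le0 .$$
Each sign follows because the product of two positive semidefinite matrices has nonnegative trace.

The FKG condition therefore holds in the variables $(k,-s)$. The matrix $K$ increases in each of these variables, so ${\rm tr}X_{00}$ and ${\rm tr}X_{NN}$ both decrease. They are bounded by (3), and the inequality follows.

A larger exponent multiplies $w$ by a power of $1/\det\mathcal M$ and leaves the signs unchanged. We use this only in Theorem 4, where (4) shows that the new weight is integrable. The general case follows in the same way, because $1/\det\mathcal M$ is bounded: $\det\mathcal M$ increases in every $s$ and $k$, and tends to $\det(A+A')$ as they all tend to zero. ∎

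## 3 Mass Spectra and Regge Trajectories

### 3.1 Orbital Excitations

**Theorem 1.** *For every Hamiltonian (1):*

*(a) If $L$ is even, then $E_L^{\rm sym}=E_L$.*

*(b) If $L_1<L<L_2$ with $L_1$ and $L_2$ even, and $L=\theta L_1+(1-\theta)L_2$, then*
$$E_L^{\rm sym}\ \ge\ E_L\ \ge\ \theta E^{\rm sym}_{L_1}+(1-\theta)E^{\rm sym}_{L_2}.$$
*In particular, $M(1D)\le2M(1P)-M(1S)$ and $M(1G)\le2M(1D)-M(1S)$.*

*Proof.* (a) Let $\phi=\phi_{L,b,A}$. An element $R\in\Gamma$ maps it to $\phi_{L,R^Tb,R^TAR}$. For even $L$, Eq. (4) gives $\langle\phi,e^{-tH}R\phi\rangle\ge0$. The projector $\Pi=|\Gamma|^{-1}\sum_RR$ commutes with $H$, so
$$\langle\Pi\phi,e^{-tH}\Pi\phi\rangle=\frac1{|\Gamma|}\sum_R\langle\phi,e^{-tH}R\phi\rangle\ge\frac1{|\Gamma|}\langle\phi,e^{-tH}\phi\rangle .$$
Thus $\Pi\phi\ne0$ and $E_L^{\rm sym}\le e(\Pi\phi)\le e(\phi)$. Lemma 1 gives $E_L^{\rm sym}\le E_L$, and the reverse inequality holds by definition.

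(b) Take $A'=A$ and $b'=b$ in (4), and put $c=b^TCb$. Because $L_1$ and $L_2$ are even, Hölder's inequality gives
$$\int c^L\,d\nu\le\Big(\int c^{L_1}d\nu\Big)^\theta\Big(\int c^{L_2}d\nu\Big)^{1-\theta}.$$
Letting $N\to\infty$ and then $t\to\infty$, we obtain
$$e(\phi_{L,b,A})\ge\theta\,e(\phi_{L_1,b,A})+(1-\theta)\,e(\phi_{L_2,b,A})\ge\theta E_{L_1}+(1-\theta)E_{L_2}.$$
Take the infimum over $(b,A)$ and use Lemma 1 and part (a). ∎

The parity restriction can be removed under one further condition.

**Condition (P).** In suitable coordinates, every $\tau_\alpha$ is diagonal, every $q_\beta$ has nonpositive off-diagonal entries, and $\Gamma$ consists of permutation matrices.

Three standard settings satisfy it:

- The full three-body problem with a static heavy quark, in the coordinates $\vec r_1-\vec r_3$ and $\vec r_2-\vec r_3$.
- The hypercentral model with finite masses, in the coordinates $(\vec\lambda\pm\vec\rho)/\sqrt2$, where $\vec\rho,\vec\lambda$ are its Jacobi vectors.
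- The quark-diquark model, $n=1$, with finite masses and either kinematics.

**Theorem 2.** *Under (P), $E_L^{\rm sym}=E_L$ for all $L$, and*
$$E_{L+1}-2E_L+E_{L-1}\le0\qquad(L\ge1).$$

*Proof.* Let $\mathcal U$ be the open set on which $b$ has positive entries and $A>0$ has negative off-diagonal entries. It is invariant under $\Gamma$.

For boundary data in $\mathcal U$, the positive definite matrix $K$ has nonpositive off-diagonal entries. For large $\Lambda$, the matrix $1-K/\Lambda$ has nonnegative entries and norm below one. Hence
$$X=\Lambda^{-1}\sum_{j\ge0}(1-K/\Lambda)^j$$
has nonnegative entries, and $b^TCb'\ge0$.

Both parts of the proof of Theorem 1 now apply without a parity restriction, with Lemma 1 used on $\mathcal U$. ∎

For a static heavy quark, this also shows that an excitation antisymmetric in the light quarks (the $\rho$ mode at $L=1$) never lies below the lowest symmetric one (the $\lambda$ mode).

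### 3.2 Radial Excitations

**Theorem 3.** *For every Hamiltonian (1), $E_0'\le E_2$. That is, $M(2S)\le M(1D)$.*

*Proof.* Write $|x|^2=\sum_a\vec x_a^{\,2}$ and define
$$g=e^{-|x|^2/2},\qquad h=|x|^2g,\qquad \chi=\Big(\sum_ax_{a+}^2\Big)g .$$
Then $g,h\in\mathcal H_0^{\rm sym}$ and $\chi\in\mathcal H_2$. Let $\|C\|^2={\rm tr}\,C^TC$.

*Step 1: a correlation inequality.* Equation (2) with $A=A'=1$ and Wick's theorem give
$$\langle g,U_Ng\rangle=\int d\nu,\qquad \langle h,U_Ng\rangle=3\int{\rm tr}X_{00}\,d\nu,\qquad \langle g,U_Nh\rangle=3\int{\rm tr}X_{NN}\,d\nu,$$
$$\langle h,U_Nh\rangle=\int\big(9\,{\rm tr}X_{00}\,{\rm tr}X_{NN}+6\|C\|^2\big)d\nu,\qquad \langle\chi,U_N\chi\rangle=8\int\|C\|^2d\nu .$$
Apply Lemma 2 and let $N\to\infty$. With $U=e^{-tH}$,
$$\langle g,Ug\rangle\langle h,Uh\rangle-|\langle g,Uh\rangle|^2\ \ge\ \tfrac34\,\langle g,Ug\rangle\langle\chi,U\chi\rangle .\tag{5}$$

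The left side is the Gram determinant of $g,h$ times the product of the two eigenvalues of $U$ compressed to their span. By the min-max principle, these eigenvalues are at most $e^{-tE_0}$ and $e^{-tE_0'}$. Letting $t\to\infty$ in (5) gives
$$E_0+E_0'\le e(g)+e(\chi).\tag{6}$$

*Step 2: $g$ and $\chi$ reach the bottoms of their sectors.* Let $A=1+\Delta$ with $\Delta>0$. Replace the boundary matrix $1$ by $A$, first at time $0$ and then also at time $N$. Call the resulting covariances $X'$ and $X''$, with cross blocks $C'$ and $C''$. The resolvent identity gives
$$C'=(1-X'_{00}\Delta)\,C,\qquad C''=C'\,(1-\Delta X''_{NN}).$$
By (3), $X'_{00}\le1$ and $X''_{NN}\le1$. Hence $\|C''\|\le(1+\|\Delta\|)^2\|C\|$.

The replacement increases $K$, so it decreases $w$. Equation (4) then yields, for all $t$ and $N$,
$$\langle\phi_{0,b,A},U_N\phi_{0,b,A}\rangle\le\langle g,U_Ng\rangle,$$
$$\langle\phi_{2,b,A},U_N\phi_{2,b,A}\rangle\le|b|^4(1+\|\Delta\|)^4\langle\chi,U_N\chi\rangle .$$
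It follows that $e(g)\le e(\phi_{0,b,A})$ and $e(\chi)\le e(\phi_{2,b,A})$ on the open set $A>1$. Lemma 1 gives $e(g)=E_0$ and $e(\chi)=E_2$. Substituting in (6) proves the theorem. ∎

In the quark-diquark picture the result extends to the whole first daughter trajectory.

**Theorem 4.** *If $n=1$ and $\Gamma$ is trivial, then $E_L'\le E_{L+2}$ for every $L$.*

*Proof.* Now $K$ is tridiagonal, and the cofactor formula gives $C=(\prod_jS_j^{-1})/\det K=1/\det\mathcal M$. Take $b=b'=1$ and scalar boundary data $A=a$, $A'=a'$. Up to a constant depending only on $L$, the correlator (4) equals
$$z_L(a,a')=\int(\det\mathcal M)^{-\gamma}d\eta,\qquad \gamma=L+\tfrac32 .$$
We have $\partial_a\ln\det\mathcal M=X_{00}$, $\partial_{a'}\ln\det\mathcal M=X_{NN}$ and $\partial_aX_{NN}=-C^2$. Lemma 2 with exponent $\gamma$ therefore gives
$$z_L\,\partial_a\partial_{a'}z_L-\partial_az_L\,\partial_{a'}z_L\ \ge\ \gamma\,z_L\,z_{L+2}.$$
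Each derivative inserts $-|x|^2/2$ at one end. At $a=a'=1$ this is the analogue of (5) for the pair $\phi_{L,1,1}$ and $|x|^2\phi_{L,1,1}$. As before,
$$E_L+E_L'\le e(\phi_{L,1,1})+e(\phi_{L+2,1,1}).$$
Since $z_L(a,a)\le z_L(1,1)$ for $a>1$, Lemma 1 gives $e(\phi_{L,1,1})=E_L$ for every $L$. ∎

### 3.3 $\Lambda_c^+$ States

Table 2 gives the bounds that follow from Table 1, with the measured doublets identified as the lowest $P$ and $D$ levels. The experimental uncertainty of each bound is at most about 7 MeV and comes mainly from $\Lambda_c(2860)^+$.

**Table 2.** Upper bounds on centroids in MeV. Observed values and candidates are in parentheses. The last column gives the $\Lambda_c^+$ centroids of [5].

| Level | Upper bound | Validity | $\Lambda_c^+$ | $\Lambda_b^0$ | Ref. [5] |
|---|---|---|---|---|---|
| $2S$ | $M(1D)$ | all of (1) | 2871 (2767) | 6150 (6072) | 2785 |
| $1D$ | $2M(1P)-M(1S)$ | all of (1) | 2946 (2871) | 6215 (6150) | 2869 |
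| $1G$ | $2M(1D)-M(1S)$ | all of (1) | 3456 | 6680 | – |
| $1F$ | $2M(1D)-M(1P)$ | (P) | 3127 | 6383 | 3143 |
| $1G$ | $3M(1D)-2M(1P)$ | (P) | 3382 | 6615 | – |
| $2P$ | $2M(1D)-M(1P)$ | $n=1$ | 3127 | 6383 | 2973 |

**The $2S$ level.** Consider any Hamiltonian (1) that reproduces the $1D$ centroid as a level below its continuum. By Theorem 3 it has an excited isoscalar $\frac12^+$ bound state at or below 2871 MeV. Either this state is $\Lambda_c(2765)^+$, or it has not yet been identified. The assignment of [5] is thus supported by every such model, whatever its parameters.

For orientation only, one may add the known first-order relation for a nearly harmonic potential ([12], Eq. (8.3)). Applied to the $\lambda$ mode, it gives
$$M(2S)\simeq\tfrac52M(1D)-3M(1P)+\tfrac32M(1S)=2760\ {\rm MeV}.$$
This is an estimate, not a bound.

**The Regge trajectory.** Under (P), each orbital step is no larger than the preceding one. The measured steps are 330 and 255 MeV, so
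$$M(L)\le M(1D)+(L-2)\,[M(1D)-M(1P)]\simeq2871+255\,(L-2)\ {\rm MeV}\qquad(L\ge2).$$
The $1F$ centroid of [6], 3086 MeV, respects this bound. The value 3143 MeV of [5] does not.

The entries of [5] also conflict with Theorem 1 among themselves. Its $1P$ masses are at most 2573 MeV and its ground state is at 2286 MeV. This requires $M(1D)\le2860$ MeV, but both of its $1D$ masses are at least 2865 MeV. These entries therefore cannot come from a single Hamiltonian of the form (1) with spin forces that cancel in the centroids. For the hypercentral equation, this also follows from the two-body theorem [9].

**The new states.** LHCb finds $J^P=\frac32^-$ for $\Lambda_c(3260)^+$ and prefers $\frac12^-$ for $\Lambda_c(2980)^+$ [4]. The first lies about 130 MeV above the quark-diquark bound on the $2P$ centroid, while the second lies below it. This agrees with the respective $3P$ and $2P$ interpretations suggested in [4].

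### 3.4 $\Sigma_c$ States

In $\Sigma_c$ the spin-spin force within the light pair is repulsive. The theorems apply if it is absorbed in a constant or a diquark mass. They also apply if it has the form $\kappa' e^{-\Lambda r}/r$, with $\kappa'$ no larger than the Coulomb coefficient of the pair. This is because
$$-\frac{1-e^{-\Lambda r}}{r}=-\int_0^\Lambda e^{-\mu r}d\mu$$
belongs to $\mathcal B$.

The ground-state centroid is 2497 MeV [1], so in these models
$$M(2S)\le M(1D)\le2M(1P)-2497\ {\rm MeV}.$$
A $1P$ centroid of 2800 MeV would place both positive-parity centroids at or below 3103 MeV. Conversely, either centroid can reach the measured $\Sigma_c(3200)^0$ mass of 3186 MeV [3] only if $M(1P)\ge2841$ MeV.

The inequalities do not determine the spin-parity of $\Sigma_c(2800)$, which the amplitude analysis [3] also leaves open.

## 4 Properties

### 4.1 Sharpness

For non-relativistic quarks with harmonic forces, $E_L=E_0+L\omega$ and $E_0'=E_0+2\omega$, where $\omega$ is the lower normal frequency. Theorems 1(b) and 3 are then equalities, as are the inequalities of Theorems 2 and 4 in their settings. None of them can be strengthened by a fixed positive margin.

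The parity restriction in Theorem 1 is also necessary. Take three equal masses with equal harmonic forces, and add $-\zeta\sum_{i<j}e^{-\sigma r_{ij}^2}$ with small $\zeta>0$. This Hamiltonian belongs to the class (1).

At $\zeta=0$, the lowest level of $\mathcal H_L$ consists of the degree-$L$ polynomials in the $x_{a+}$ times a fixed Gaussian. On this level each pair term is diagonal in the angular momentum $\ell$ of the pair, with value $-\zeta y^{\ell+3/2}$. Here $y\in(0,1)$ tends to zero as $\sigma\to\infty$.

For small $y$, the perturbation is therefore $-\zeta y^{3/2}$ times the sum of three rank-one projectors, up to relative corrections $O(y)$. The corresponding unit vectors have overlaps $(-\frac12)^L$. Their Gram matrix has eigenvalues $1+2(-\frac12)^L$ and $1-(-\frac12)^L$. The largest eigenvalue is $\frac32,\frac32,\frac98$ for $L=1,2,3$ respectively, so
$$E_3-2E_2+E_1=\zeta y^{3/2}\big[\tfrac38+O(y)\big]+O(\zeta^2).$$
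This is positive for small $y$ and sufficiently small $\zeta$. Concavity at $L=2$ thus fails in general, and some condition such as (P) is needed for the $1F$ bound.

### 4.2 Range of Validity

The theorems are exact statements about the Hamiltonians (1). Their use for physical masses assumes the treatment of spin in Section 2.1 and neglects coupling to decay channels. They do not cover the Y-shaped string or the momentum-dependent potentials of [7].

For the full three-body problem, the $1F$ bound is proved only for a static heavy quark. We obtain no lower bound on $M(2S)$ beyond $M(1S)$, and we make no new statement about fine structure, decay widths or magnetic moments.

## 5 Summary

We have proved $M(2S)\le M(1D)\le2M(1P)-M(1S)$ for the exact three-quark problem, with arbitrary masses and either non-relativistic or relativistic kinetic energy. The potential may be any combination of the Coulomb, linear, screened and related terms of Section 2.1. To our knowledge, these three-body orderings were previously known only in perturbative or hypercentral approximations.

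The even-$L$ levels of the leading Regge trajectory are concave in $L$. For a static heavy quark the whole trajectory is concave, and a counterexample shows that this stronger statement does not extend to arbitrary masses.

For $\Lambda_c^+$, the results require a $\frac12^+$ excitation at or below 2871 MeV, which supports $\Lambda_c(2765)^+$ as the $2S$ state independently of any fit. They place the $1G$ centroid at or below 3456 MeV and, under (P), the $1F$ centroid at or below 3127 MeV. A measured violation would exclude the corresponding class of Hamiltonians as a whole.
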